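\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Orb}{Orb}

\begin{document}

\title[Entropy of strongly commuting interval maps]{A short proof of the entropy formula for strongly commuting interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Anu\v si\'c and Mouron: if $f,g\colon I\to I$ are piecewise monotone and $g\circ f^{-1}=f^{-1}\circ g$, then the set-valued map $g\circ f^{-1}$ and the associated diagonal map on $\underleftarrow{\lim}(I,f)$ both have entropy $\max\{\Ent(f),\Ent(g)\}$. The proof consists of two counts of preimages, made directly from the definition of entropy. It needs neither the classification of strongly commuting maps nor the theorem of Misiurewicz and Szlenk.
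\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The topological entropy of a map on an inverse limit can often be read from maps on the factor spaces. Let $I=[0,1]$, let $f\colon I\to I$ be continuous and onto, and consider the \emph{inverse limit}
$$\underleftarrow{\lim}(I,f)=\{(\xi_0,\xi_1,\ldots): \xi_i\in I,\ f(\xi_{i+1})=\xi_i \text{ for all } i\geq0\}.$$
A continuous $g\colon I\to I$ which commutes with $f$ acts on this space coordinate by coordinate. Ye \cite{Ye} proved that this action has entropy $\Ent(g)$, extending Bowen's result \cite{Bowen} for $g=f$. The map $g$ also induces the \emph{diagonal map}
$$\Psi((\xi_0,\xi_1,\xi_2,\ldots))=(g(\xi_1),g(\xi_2),\ldots).$$
Anu\v si\'c and Mouron \cite{AM-entropy} computed its entropy when $f$ and $g$ are piecewise monotone and \emph{strongly commute}, that is, $g\circ f^{-1}=f^{-1}\circ g$. Our purpose is to give a simple proof of their result \cite[Proposition~3.5, Theorem~4.20 and Corollary~5.5]{AM-entropy}:

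\medskip
{\bf Theorem~\ref{thm:main}.} Let $f,g\colon I\to I$ be strongly commuting piecewise monotone maps. Then
$$\Ent(g\circ f^{-1})=\max\{\Ent(f),\Ent(g)\}.$$
If $f$ is onto, this number is also the entropy of the diagonal map $\Psi$.
\medskip

Bonding maps are taken to be onto in \cite{AM-entropy}; Remark~\ref{rem:onto} removes this assumption.

The proof in \cite{AM-entropy} first treats open maps, using horseshoes for the lower bound and an inductive count of monotone arcs for the upper bound. The general case is then obtained from the decomposition theorem for strongly commuting maps, which is the main result of the separate paper \cite{AM-comm}, together with the lap number formula of Misiurewicz and Szlenk \cite{MisSl}. The later paper \cite{AM-kin} quotes the theorem and computes $\Ent(\Psi)$ for another class of commuting pairs.

We treat all strongly commuting pairs at once, without these tools. Let $v(g)$ be the exponential growth rate of $\max_y|g^{-n}(y)|$. The $n$-step orbits of $g\circ f^{-1}$ form a single curve,
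$$t\mapsto\big(f^n(t),f^{n-1}(g(t)),\ldots,g^n(t)\big).$$
Counting how often this curve meets a grid gives $\Ent(g\circ f^{-1})\leq\max\{v(f),v(g)\}$. Counting the orbits with a given endpoint gives the opposite inequality. Finally, the special case $f=\mathrm{id}$ of the resulting formula says that $v(g)=\Ent(g)$.

Both counts have classical models. Bounding entropy by the size of the set of orbits is Gromov's method for holomorphic maps \cite{Gromov}, carried over to correspondences by Dinh and Sibony \cite{DinhSib}. Lower bounds from backward orbits go back to Misiurewicz and Przytycki \cite{MisPr}, and passing to an iterate to suppress the effect of critical points is familiar from proofs of the lap number formula. The equality $v(g)=\Ent(g)$ is a known consequence of \cite{MisSl}. The relevance of the cardinalities of image and preimage sets to $\Ent(g\circ f^{-1})$ is already pointed out in the introduction of \cite{AM-entropy}.

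Section~\ref{sec:prel} contains the definitions. In Section~\ref{sec:orbits} we parametrize the orbits and relate them to $\Psi$. This step condenses the argument of \cite[Section~3]{AM-entropy} and is included with full proofs. The two counts and the theorem are in Section~\ref{sec:main}. Section~\ref{sec:cons} records the case of open maps and an upper bound for maps which merely commute.

\section{Preliminaries}\label{sec:prel}

A continuous map $u\colon I\to I$ is \emph{piecewise monotone} if $I$ is a finite union of closed intervals on which $u$ is one-to-one. The maximal such intervals are the \emph{laps} of $u$, and their endpoints in $(0,1)$ are its \emph{critical points}. Compositions of piecewise monotone maps are piecewise monotone. For such maps put
$$V(u)=\max_{y\in I}|u^{-1}(y)|,\qquad v(u)=\lim_{n\to\infty}\frac1n\log V(u^n).$$
The limit exists and is finite because $1\leq V(u_1\circ u_2)\leq V(u_1)V(u_2)<\infty$.

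Let $F$ be a map or a set-valued map on a compact metric space $(X,d)$. We allow empty values, so that $g\circ f^{-1}$ makes sense for every $f$. An \emph{$n$-orbit} is a tuple $(x_0,\ldots,x_n)$ with $x_{k+1}\in F(x_k)$ for $0\leq k<n$, and $\Orb_n(F)$ is the set of these tuples. A set of tuples is \emph{$\eps$-separated} if $\max_k d(x_k,y_k)>\eps$ for any two distinct members $(x_k)$ and $(y_k)$. Writing $s_{n,\eps}(F)$ for the largest size of an $\eps$-separated subset of $\Orb_n(F)$, the \emph{entropy} of $F$ is
$$\Ent(F)=\sup_{\eps>0}\ \limsup_{n\to\infty}\frac1n\log s_{n,\eps}(F),$$
see \cite{KelTen}. For a continuous single-valued map this is the usual topological entropy.

On $\underleftarrow{\lim}(I,f)$ we use the metric $d(\xi,\eta)=\sum_{i\geq0}2^{-i}|\xi_i-\eta_i|$ and the projections $\pi_i(\xi)=\xi_i$.

\section{Orbits of diagonal maps}\label{sec:orbits}

In this section and the next, $f,g\colon I\to I$ are strongly commuting piecewise monotone maps and $F=g\circ f^{-1}=f^{-1}\circ g$. Written out, this means that
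\begin{equation}\label{eq:strong}
y\in F(x)\iff g(x)=f(y)\iff (x,y)=(f(t),g(t))\text{ for some }t.
\end{equation}
The second equivalence implies $f\circ g=g\circ f$, and shows that strong commutativity is symmetric in $f$ and $g$. Interchanging $f$ and $g$ reverses all orbits, so it does not change $\Ent(F)$. Also $F^n=(f^{-1}\circ g)^n=f^{-n}\circ g^n$, that is,
\begin{equation}\label{eq:ends}
\text{some $n$-orbit starts at $x$ and ends at $z$}\iff g^n(x)=f^n(z).
\end{equation}
Define $\gamma_n\colon I\to I^{n+1}$ by $\gamma_n(t)=\big(f^{n-k}\circ g^k(t)\big)_{k=0}^n$.

\begin{lemma}\label{lem:curve}
$\Orb_n(F)=\gamma_n(I)$ for every $n\geq0$.
\end{lemma}
\begin{proof}
Each $\gamma_n(t)$ is an orbit because $f$ and $g$ commute. We prove the converse by induction, the case $n=0$ being trivial. Given an orbit $(x_0,\ldots,x_n)$, use \eqref{eq:strong} to write $(x_k,x_{k+1})=(f(t_k),g(t_k))$ for $0\leq k<n$. Then $g(t_k)=f(t_{k+1})$ for $k<n-1$, so $(t_0,\ldots,t_{n-1})$ is an orbit and hence equals some $\gamma_{n-1}(t)$. Therefore $(x_0,\ldots,x_n)=\gamma_n(t)$.
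\end{proof}

\begin{proposition}\label{prop:diag}
If $f$ is onto, then $\Ent(\Psi)=\Ent(F)$.
\end{proposition}
\begin{proof}
Since $\pi_i(\Psi^k(\xi))=g^k(\xi_{i+k})$, we have
\begin{equation}\label{eq:proj}
\big(\pi_i(\Psi^k(\xi))\big)_{k=0}^n=\gamma_n(\xi_{i+n}).
\end{equation}
As $f$ is onto, $\xi_{i+n}$ can be any point of $I$. So each $\pi_i$ sends $\Orb_n(\Psi)$ onto $\Orb_n(F)$. The projection $\pi_0$ does not increase distances, and thus $s_{n,\eps}(F)\leq s_{n,\eps}(\Psi)$.

Conversely, given $\eps>0$, take $i$ with $2^{-i}<\eps$. By uniform continuity of $f,\ldots,f^i$, there is $\delta>0$ such that $|\xi_i-\eta_i|\leq\delta$ implies $d(\xi,\eta)\leq\eps$. Then $\pi_i$ sends $\eps$-separated orbits of $\Psi$ to $\delta$-separated points of $\gamma_n(I)$, so $s_{n,\eps}(\Psi)\leq s_{n,\delta}(F)$ for all $n$.
\end{proof}

\section{Entropy of $g\circ f^{-1}=f^{-1}\circ g$}\label{sec:main}

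\begin{proposition}\label{prop:upper}
$\Ent(F)\leq\max\{v(f),v(g)\}$.
\end{proposition}
\begin{proof}
Let $a>\max\{v(f),v(g)\}$, and choose $C$ with $V(f^j),V(g^j)\leq Ce^{aj}$ for all $j\geq0$. Fix $\eps>0$ and let $E=I\cap\eps\Z$.

Suppose that $t_1<\cdots<t_s$ and that $\gamma_n(t_1),\ldots,\gamma_n(t_s)$ are distinct and $\eps$-separated. From $t_j$ to $t_{j+1}$ some coordinate $f^{n-k}\circ g^k$ changes by more than $\eps$, so it takes a value in $E$ somewhere in $(t_j,t_{j+1})$. Hence
$$s-1\leq\sum_{k=0}^n\big|(f^{n-k}\circ g^k)^{-1}(E)\big|\leq(n+1)\,|E|\,C^2e^{an}.$$
By Lemma~\ref{lem:curve}, $\Ent(F)\leq a$.
\end{proof}

For the lower bound we count preimages of points in $K=\bigcap_{m\geq0}f^m(I)$. The next lemma shows that this restriction is harmless. A reader interested only in onto maps can skip it, since then $K=I$.

\begin{lemma}\label{lem:core}
Let $M_n=\max_{y\in K}|g^{-n}(y)|$. Then $\frac1n\log M_n\to v(g)$.
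\end{lemma}
\begin{proof}
The intervals $f^m(I)$ decrease to $K$, so we can fix $m$ such that $D=f^m(I)\setminus K$ contains no critical point of $g$. For every $j$ we have $g^{-1}(f^j(I))=f^j(g^{-1}(I))=f^j(I)$. Thus $g^{-1}(D)=D$ and $g^{-1}(K)=K$; in particular $M_n\geq1$. The set $D$ consists of at most two intervals, and $g^n$ is one-to-one on each, because their iterated images avoid the critical points. So $|g^{-n}(y)|\leq2$ for $y\in D$, and $|g^{-n}(y)|\leq 2M_n$ for all $y\in f^m(I)$. For arbitrary $y\in I$, the map $f^m$ sends $g^{-n}(y)$ into $g^{-n}(f^m(y))$. Hence $M_n\leq V(g^n)\leq2V(f^m)M_n$.
\end{proof}

\begin{proposition}\label{prop:lower}
$\Ent(F)\geq\max\{v(f),v(g)\}$.
\end{proposition}
\begin{proof}
By symmetry it suffices to prove $\Ent(F)\geq v(g)$. Fix $N\in\N$, and take $\eps>0$ such that every lap of $g^N$ is longer than $2\eps$. An interval of length $2\eps$ meets at most two laps, so $g^N$ is at most two-to-one on it.

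Let $n$ be a multiple of $N$. Choose $y\in K$ with $|g^{-n}(y)|=M_n$ and write $y=f^n(z)$. By \eqref{eq:ends}, the $n$-orbits which end at $z$ have exactly $M_n$ different starting points.

Let $S\subset\Orb_n(F)$ be an $\eps$-separated set of largest size. Every $n$-orbit is within $\eps$ of some $w\in S$ in all coordinates. Fix $w$, and consider the orbits $(x_0,\ldots,x_n)$ within $\eps$ of $w$ which end at $x_n=z$. By \eqref{eq:ends} they satisfy
$$g^N(x_k)=f^N(x_{k+N}),\qquad |x_k-w_k|\leq\eps\qquad(0\leq k\leq n-N).$$
So each value of $x_{k+N}$ leaves at most two values of $x_k$. Going back from $z$ in steps of $N$, we find at most $2^{n/N}$ values of $x_0$. Summing over $w\in S$ gives
$$M_n\leq2^{n/N}s_{n,\eps}(F).$$
By Lemma~\ref{lem:core}, $v(g)\leq\frac{\log2}{N}+\Ent(F)$. Now let $N\to\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f,g\colon I\to I$ be strongly commuting piecewise monotone maps. Then
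$$\Ent(g\circ f^{-1})=\max\{\Ent(f),\Ent(g)\}.$$
If $f$ is onto, this number is also the entropy of the diagonal map $\Psi$.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\Ent(g\circ f^{-1})=\max\{v(f),v(g)\}$. The identity strongly commutes with every piecewise monotone $u$, and $v(\mathrm{id})=0$. So the same formula, applied to the pair $\mathrm{id},u$, gives
\begin{equation}\label{eq:v}
\Ent(u)=v(u).
\end{equation}
Taking $u=f$ and $u=g$ proves the first claim. The second is Proposition~\ref{prop:diag}.
\end{proof}

\section{Some consequences}\label{sec:cons}

The case of open maps, \cite[Theorem~4.20]{AM-entropy}, follows at once.

\begin{corollary}
If $f,g\colon I\to I$ are strongly commuting open maps with $m$ and $n$ laps, then $\Ent(g\circ f^{-1})=\max\{\log m,\log n\}$.
\end{corollary}
\begin{proof}
An open map sends each lap onto $I$, so $V(f^k)=m^k$ and $V(g^k)=n^k$. Apply Theorem~\ref{thm:main} and \eqref{eq:v}.
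\end{proof}

The upper bound for the diagonal map does not need strong commutativity.

\begin{corollary}
If $f,g\colon I\to I$ are commuting piecewise monotone maps, then $\Ent(\Psi)\leq\max\{\Ent(f),\Ent(g)\}$.
\end{corollary}
\begin{proof}
Formula \eqref{eq:proj} uses only commutativity. So, as in the proof of Proposition~\ref{prop:diag}, $s_{n,\eps}(\Psi)$ is at most the size of a $\delta$-separated subset of $\gamma_n(I)$, with $\delta$ independent of $n$. The count in Proposition~\ref{prop:upper} applies to any two piecewise monotone maps, and gives $\Ent(\Psi)\leq\max\{v(f),v(g)\}$. Now use \eqref{eq:v}.
\end{proof}

This inequality can be strict, since $\Psi$ is the identity when $f=g$.

\begin{remark}\label{rem:onto}
The second claim of Theorem~\ref{thm:main} also holds when $f$ is not onto. Indeed, $f(K)=K$ and $\underleftarrow{\lim}(I,f)=\underleftarrow{\lim}(K,f|_K)$. Since $g^{-1}(K)=K$, the restrictions $f|_K$ and $g|_K$ still satisfy \eqref{eq:strong}. We have $\Ent(g|_K)=\Ent(g)$ by Lemma~\ref{lem:core} and \eqref{eq:v}. We also have $\Ent(f|_K)=\Ent(f)$, because a continuous map of a compact metric space has the same entropy as its restriction to the intersection of its iterated images \cite[Corollary~8.6.1]{Walters}. If $K$ is a point, all these entropies vanish. Otherwise the theorem applies on the interval $K$.
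\end{remark}

\end{document}
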